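\documentclass[11pt,a4paper]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\T}{\mathrm{T}}

\title{Short proofs of Tur\'{a}n-type results for the signless Laplacian spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1cm}

\begin{abstract}
Bollob\'{a}s and Erd\H{o}s [Bull. London Math. Soc. 5 (1973)] showed that edge density $1-\frac1k+\varepsilon$ forces a blowup of $K_{k+1}$ of logarithmic size. Zheng, Li and Fan [European J. Combin. 135 (2026)] carried this theorem and several of its companions over to the signless Laplacian spectral radius $q(G)$, by means of two iterative vertex-deletion procedures. We give short proofs of their results for an $n$-vertex graph $G$.
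\begin{itemize}
\item For $k\ge 2$, the condition $q(G)\ge (1-\frac1k+\varepsilon)2n$ forces $\Omega_{k,\varepsilon}(n^{k+1})$ copies of $K_{k+1}$ and a blowup $K_{k+1}[t]$ with $t=\Omega_{k,\varepsilon}(\log n)$. Our proof is self-contained, and the constants are polynomial in $\varepsilon$.
\item For $k\ge 3$, the conditions $q(G)\ge q(T_{n,k})$ and $G\ne T_{n,k}$ force a copy of $K_k^+[t]$ with $t=\Omega_k(\log n)$, a joint of size $\Omega_k(n^{k-1})$ and a generalized book of size $\Omega_k(n)$.
\item For $\chi(F)=k+1\ge 4$, an $F$-free graph with $q(G)\ge (1-\frac1k-o(1))2n$ differs from $T_{n,k}$ in $o(n^2)$ edges.
\end{itemize}
The method is to maximize the quadratic form of $A(G)-\theta J$ over nonnegative unit vectors. The maximizer is a vertex weighting with small weights and large minimum weighted degree, and the required subgraphs are then found greedily.
\end{abstract}

\section{Background}

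All graphs are finite and simple. We write $f(n)=\Omega_{k,\varepsilon}(g(n))$ when $f(n)\ge cg(n)$ for all $n\ge n_0$, where $c>0$ and $n_0$ depend only on $k$ and $\varepsilon$. A statement containing this symbol is made for $n\ge n_0$. The blowup $K_k[t]$ is the complete $k$-partite graph with $t$ vertices in each part. The Tur\'{a}n graph $T_{n,k}$ is the complete $k$-partite graph of order $n$ whose part sizes differ by at most one.

\subsection{Classical extremal graph results}

By Tur\'{a}n's theorem \cite{Turan}, an $n$-vertex graph with more than $e(T_{n,k})$ edges contains $K_{k+1}$. Erd\H{o}s \cite{Erd1969} showed that some edge then lies in $\Omega_k(n^{k-1})$ copies of $K_{k+1}$. With $(1-\frac1k+\varepsilon)\frac{n^2}{2}$ edges, the graph has $\Omega_{k,\varepsilon}(n^{k+1})$ copies of $K_{k+1}$ by Erd\H{o}s and Simonovits \cite{ES1983}, and a copy of $K_{k+1}[t]$ with $t=\Omega_{k,\varepsilon}(\log n)$ by Bollob\'{a}s and Erd\H{o}s \cite{BE1973}. The structure of nearly extremal graphs is described by the stability theorem of Erd\H{o}s \cite{Erd1,Erd2} and Simonovits \cite{S1968}.

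\subsection{Adjacency spectral radius}

Let $\lambda(G)$ be the largest eigenvalue of the adjacency matrix $A(G)$. In 1986, Wilf \cite{Wilf} deduced from the Motzkin--Straus inequality \cite{MS} that $K_{k+1}$-free graphs satisfy $\lambda(G)\le (1-\frac1k)n$. Each of the results above now has a version for $\lambda(G)$, due to Bollob\'{a}s and Nikiforov \cite{BN2007} and Nikiforov \cite{N-ESB,N-sat,N-stab}.

\subsection{Signless Laplacian spectral radius}

Let $q(G)$ be the largest eigenvalue of $Q(G)=D(G)+A(G)$, where $D(G)$ is the diagonal matrix of degrees. Since $q(G)\ge 2\lambda(G)\ge 4e(G)/n$, a lower bound on $q(G)$ is the weakest of the three corresponding hypotheses. Cliques were treated by de Abreu and Nikiforov \cite{AN} and by He, Jin and Zhang \cite{HJZ}, general non-bipartite graphs by Zheng, Li and Su \cite{ZLS}, and color-critical graphs by Zheng, Li and Li \cite{ZLL}. Zheng, Li and Fan \cite{ZLF} then proved the supersaturation, blowup and stability theorems that are the subject of this paper.

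Later work builds on \cite{ZLF}. For example, Lou, Liu and Wang \cite{LLW} obtained sharp counts of color-critical subgraphs at the threshold $q(T_{n,k})$, and their proof takes the stability theorem of \cite{ZLF} as an input.

\section{Main results}

The four theorems below are due to Zheng, Li and Fan \cite{ZLF}; we cite them by their arXiv numbering. Our contribution consists of the proofs and the explicit constants.

\subsection{Supersaturation and large blowup of cliques}

The first two theorems extend the adjacency results of \cite{BN2007} and \cite{N-ESB}.

\begin{theorem}[See {\cite[Theorem 2.2]{ZLF}}]\label{thm-super}
Let $k\ge 2$ and $\varepsilon>0$. Every graph $G$ of order $n$ with
\[ q(G)\ge \Big(1-\frac1k+\varepsilon\Big)2n \]
has at least $\frac{1}{(k+1)!}\big(\frac{k\varepsilon^2n}{4}\big)^{k+1}$ copies of $K_{k+1}$.
\end{theorem}

\begin{theorem}[See {\cite[Theorem 2.4]{ZLF}}]\label{thm-blowup}
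Under the hypotheses of Theorem \ref{thm-super}, $G$ contains $K_{k+1}[t]$ for some $t=\Omega_{k,\varepsilon}(\log n)$.
\end{theorem}

\noindent{\bf Remark.}
Theorem \ref{thm-super} holds for every $n$. The count is stated in \cite{ZLF} as $\Omega_{k,\varepsilon}(n^{k+1})$, and it is obtained there inside a subgraph whose guaranteed order is $6^{-6/\varepsilon^2}n$.

\subsection{Finding large color-critical graphs}

Adding one edge inside a part of $K_k[t]$ gives the graph $K_k^+[t]$. The joint size $js_{k+1}(G)$ is the largest number of copies of $K_{k+1}$ through one edge of $G$. The generalized book $B_{k,t}$ consists of a $K_k$ and $t$ common neighbors of its vertices.

\begin{theorem}[See {\cite[Theorems 2.6, 2.8 and 2.10]{ZLF}}]\label{thm-exact}
Let $k\ge 3$, and let $G\neq T_{n,k}$ be a graph of sufficiently large order $n$ with
\[ q(G)\ge q(T_{n,k}). \]
Then the following hold.
\begin{itemize}
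\item[\rm (i)] $G$ contains $K_k^+[t]$ for some $t=\Omega_k(\log n)$.
\item[\rm (ii)] $js_{k+1}(G)\ge \frac{1}{(k-1)!}\big(\frac{n}{4k^7}\big)^{k-1}$.
\item[\rm (iii)] $G$ contains $B_{k,t}$ for some $t\ge \frac{n}{4k^7}$.
\end{itemize}
\end{theorem}

\subsection{Stability results via spectral radius}

The last theorem extends Nikiforov's spectral stability theorem \cite{N-stab}.

\begin{theorem}[See {\cite[Theorem 2.12]{ZLF}}]\label{thm-stab}
Let $\chi(F)=k+1\ge 4$ and $\varepsilon>0$. There are $\sigma>0$ and $n_0$ such that every $F$-free graph $G$ of order $n\ge n_0$ with $q(G)\ge (1-\frac1k-\sigma)2n$ differs from a copy of $T_{n,k}$ in at most $\varepsilon n^2$ edges.
\end{theorem}

\paragraph{Our approach.}
The difficulty in these theorems is to turn a bound on $q(G)$ into a minimum degree condition on a large part of $G$. In \cite{ZLF}, following Nikiforov \cite{N-odd}, this is done by deleting one vertex at a time. That argument needs a bound on the least Perron entry, a bound on the loss in $q$ at each step, and two inductions that accumulate these losses. We replace all of it by one quadratic inequality (Lemma \ref{lem-compare}) and one eigenvalue equation (Lemma \ref{lem-core}). A single greedy argument (Lemma \ref{lem-greedy}) then replaces the four results on dense graphs quoted in \cite[Lemmas 3.5--3.8]{ZLF}.

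Several ingredients are borrowed. Lemma \ref{lem-compare} rests on the standard comparison of the Laplacian of $G$ with that of $K_n$ (see \cite{AM}), and we claim no novelty for it. Reading weighted degrees off a maximizer goes back to Motzkin and Straus \cite{MS}. For the adjacency matrix, Perron vectors serve as vertex weights in Wilf \cite{Wilf} and, recently, in Li \cite{Li} and Liu \cite{Liu}. Li's reduction of spectral theorems to weighted theorems with small weights is the closest in spirit to ours. Lemma \ref{lem-greedy}(b) is a weighted form of the classical induction in \cite{BE1973}, and the embedding step in Section \ref{sec-5} follows ideas of Bollob\'{a}s and Nikiforov \cite{BN2008} and Nikiforov \cite{N-inv}. What we believe to be new is the use of the nonnegative maximizer of $A(G)-\theta J$ in place of vertex deletion, together with the way its support settles the exact threshold $q(T_{n,k})$.

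\paragraph{Organization.}
Section \ref{sec-3} contains the three lemmas. Theorems \ref{thm-super} and \ref{thm-blowup} are proved in Section \ref{sec-4}, Theorem \ref{thm-exact} in Section \ref{sec-5}, and Theorem \ref{thm-stab} in Section \ref{sec-6}. We close with some remarks in Section \ref{sec-7}.

\paragraph{Notation.}
From now on $G$ has $n$ vertices, $A=A(G)$, and $J$ is the all-ones matrix. The neighborhood of $v$ is $N(v)$; note that $v\notin N(v)$. Norms are Euclidean. For a vector $\z$ indexed by $V(G)$, put $s(\z)=\sum_v z_v$. For $\frac12\le\theta<1$, define
\[ \mu_\theta(G)=\max\big\{\z^{\T}A\z-\theta s(\z)^2:\ \z\ge 0,\ \|\z\|=1\big\}. \]

\section{Preliminaries}\label{sec-3}

\begin{lem}\label{lem-compare}
Let $\frac12\le\theta<1$, and let $\x$ be a nonnegative unit eigenvector of $Q(G)$ for $q(G)$. Then
\[ \mu_\theta(G)\ \ge\ \frac{q(G)}2-\theta n+\Big(\theta-\frac12\Big)\big(n-s(\x)^2\big)\ \ge\ \frac{q(G)}2-\theta n. \]
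\end{lem}

\begin{proof}
The sum of $(x_u-x_v)^2$ over all unordered pairs of vertices equals $n-s(\x)^2$. Hence $n-s(\x)^2\ge 0$ and
\[ q(G)=\sum_{uv\in E(G)}(x_u+x_v)^2=2\x^{\T}A\x+\sum_{uv\in E(G)}(x_u-x_v)^2\le 2\x^{\T}A\x+n-s(\x)^2. \]
Substitute the resulting lower bound on $\x^{\T}A\x$ into $\mu_\theta(G)\ge \x^{\T}A\x-\theta s(\x)^2$.
\end{proof}

\subsection{A weighted core}

\begin{definition}
Let $\beta,h>0$. A \emph{$(\beta,h)$-core} of $G$ is a set $W\subseteq V(G)$ with positive vertex weights $w(v)$ of total weight $1$, such that every $v\in W$ satisfies
\[ w(W\setminus N(v))\le\beta\qquad\text{and}\qquad w(v)\le 1/h. \]
Here $w(U)=\sum_{v\in U}w(v)$ for $U\subseteq W$.
\end{definition}

The second condition gives $|U|\ge h\,w(U)$ for every $U\subseteq W$. The next lemma is the key step.

\begin{lem}\label{lem-core}
Suppose that $\mu_\theta(G)\ge h>0$, and let $\z$ attain the maximum defining $\mu_\theta(G)$. Then the support $W$ of $\z$, with the weights $w(v)=z_v/s(\z)$, is a $(1-\theta,h)$-core of $G$.
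\end{lem}

\begin{proof}
Write $\mu=\mu_\theta(G)$, and let $M$ be the principal submatrix of $A-\theta J$ indexed by $W$. The restriction of $\z$ to $W$ is positive, so it is a local maximum of the quadratic form of $M$ on the whole unit sphere of $\mathbb{R}^W$. It is therefore an eigenvector of $M$, with eigenvalue $\mu$. Thus $\sum_{u\in N(v)}z_u-\theta s(\z)=\mu z_v$ for every $v\in W$. Dividing by $s(\z)$ and rearranging, we get
\[ w(W\setminus N(v))+\mu\,w(v)=1-\theta. \]
Both terms on the left are nonnegative. Hence $w(W\setminus N(v))\le 1-\theta$ and $w(v)\le 1/\mu\le 1/h$.
\end{proof}

\subsection{Greedy embedding in a core}

\begin{lem}\label{lem-greedy}
Let $r\ge 1$ and $0<a,c\le 1$. Let $W$ be a $(\beta,an)$-core of $G$, and let $U_1,\ldots,U_r\subseteq W$ satisfy $w(U_j)\ge (j-1)\beta+c$ for every $j$.
\begin{itemize}
\item[\rm (a)] For $0\le j<r$, any $j$ vertices of $W$ have at least $acn$ common neighbors in $U_{j+1}$.
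\item[\rm (b)] If $n$ is large in terms of $r,a,c$, then there are disjoint sets $X_j\subseteq U_j$ $(1\le j\le r)$, each of size $t\ge (\frac{c}{2r})^{r-1}\lfloor\frac{\log_2 n}{2r}\rfloor$, any two of which are completely joined.
\end{itemize}
\end{lem}

\begin{proof}
(a) The common neighbors in $U_{j+1}$ have weight at least $w(U_{j+1})-j\beta\ge c$, so there are at least $acn$ of them.

(b) Put $\eta=\frac{c}{2r}$, $t_1=\lfloor\frac{\log_2n}{2r}\rfloor$ and $t_{j+1}=\lceil\eta t_j\rceil\le t_j$. Take $n$ so large that $1\le t_1\le ac\sqrt n/2$. Since $|U_1|\ge acn$, we can choose $X_1\subseteq U_1$ of size $t_1$. Suppose that $j<r$ and that we have pairwise completely joined sets $X_i\subseteq U_i$ $(i\le j)$ of size $t_j$.

Let $B_i$ be the set of vertices of $W$ with fewer than $\eta t_j$ neighbors in $X_i$. Double counting gives
\[ (1-\eta)t_j\,w(B_i)\le\sum_{v\in X_i}w(W\setminus N(v))\le\beta t_j, \]
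so $w(B_i)\le\beta+\eta$. Hence $Y=U_{j+1}\setminus(B_1\cup\cdots\cup B_j)$ has weight at least $c-j\eta\ge c/2$, and $|Y|\ge acn/2$. The set $X_1\cup\cdots\cup X_j$ has $2^{jt_j}\le\sqrt n$ subsets, so at least $ac\sqrt n/2\ge t_{j+1}$ vertices of $Y$ have the same neighborhood in it. Let $X_{j+1}$ consist of $t_{j+1}$ of these vertices, and shrink each $X_i$ with $i\le j$ to $t_{j+1}$ of their common neighbors.

Completely joined sets are disjoint because $G$ has no loops. The process ends with $r$ sets of size $t_r\ge\eta^{r-1}t_1$.
\end{proof}

\subsection{Some known results}

Three published results are used, none of them for Theorems \ref{thm-super} and \ref{thm-blowup}. The first two enter the proof of Theorem \ref{thm-exact}, and the third enters the proof of Theorem \ref{thm-stab}.

\begin{lem}[Motzkin--Straus \cite{MS}]\label{lem-MS}
For a $K_{k+1}$-free graph $H$ and a nonnegative vector $\z$ on $V(H)$, we have $\z^{\T}A(H)\z\le(1-\frac1k)s(\z)^2$.
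\end{lem}

\begin{lem}[He--Jin--Zhang \cite{HJZ}]\label{lem-HJZ}
For $n\ge k\ge 3$, the only $K_{k+1}$-free graph $G$ of order $n$ with $q(G)\ge q(T_{n,k})$ is $T_{n,k}$.
\end{lem}

\begin{lem}[Erd\H{o}s--Simonovits \cite{Erd1,Erd2,S1968}]\label{lem-ES}
Let $\chi(F)=k+1\ge 3$ and $\varepsilon>0$. There is $\sigma_1>0$ such that, for all large $n$, every $F$-free graph of order $n$ with at least $(1-\frac1k-\sigma_1)\frac{n^2}2$ edges differs from a copy of $T_{n,k}$ in at most $\varepsilon n^2$ edges.
\end{lem}

\section{Proof of Theorems \ref{thm-super} and \ref{thm-blowup}}\label{sec-4}

We first prove both statements for $\mu_\theta(G)$, since this form is needed again in Section \ref{sec-6}.

\begin{lem}\label{lem-mu}
Let $k\ge 2$, $0<\sigma<\frac1k$ and $\theta=1-\frac1k+\sigma$. If $\mu_\theta(G)\ge\sigma n$, then $G$ contains at least $(k\sigma^2n)^{k+1}/(k+1)!$ copies of $K_{k+1}$, and a copy of $K_{k+1}[t]$ with $t=\Omega_{k,\sigma}(\log n)$.
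\end{lem}

\begin{proof}
By Lemma \ref{lem-core}, $G$ has a $(\beta,\sigma n)$-core $W$ with $\beta=\frac1k-\sigma$. As $w(W)=1=k\beta+k\sigma$, Lemma \ref{lem-greedy} applies with $r=k+1$, $a=\sigma$, $c=k\sigma$ and all $U_j=W$. By part (a), we can build an ordered $K_{k+1}$ one vertex at a time, with at least $k\sigma^2n$ choices at each step. Part (b) gives the blowup.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm-super} and \ref{thm-blowup}}]
Since $q(G)\le 2(n-1)$, we have $\varepsilon<\frac1k$. Put $\sigma=\varepsilon/2$ and $\theta=1-\frac1k+\sigma>\frac12$. Lemma \ref{lem-compare} gives $\mu_\theta(G)\ge \frac{q(G)}2-\theta n\ge\sigma n$, and Lemma \ref{lem-mu} gives both conclusions.
\end{proof}

\section{Proof of Theorem \ref{thm-exact}}\label{sec-5}

Here we take $\theta$ slightly below $1-\frac1k$. The point is that a $K_{k+1}$-free core would have to contain every vertex of $G$.

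\begin{proof}[{\bf Proof of Theorem \ref{thm-exact}}]
Let $n\ge k^5$, and put $\alpha=k^{-4}$, $\beta=\frac1k+\alpha$ and $\theta=1-\beta$. Since $k\ge 3$, we have $\theta>\frac12$. From $e(T_{n,k})\ge(1-\frac1k)\frac{n^2}2-\frac k8$ we get $q(G)\ge 4e(T_{n,k})/n\ge(1-\frac1k)2n-\frac{k}{2n}$. Lemma \ref{lem-compare} now gives
\begin{equation}\label{eq-mu}
\mu_\theta(G)\ge\alpha n-\frac{k}{4n}>\alpha(n-1).
\end{equation}
Let $\z$ attain $\mu_\theta(G)$. By Lemma \ref{lem-core}, its support $W$ is a $(\beta,an)$-core with $a=\alpha/2$.

We claim that $G[W]$ contains $K_{k+1}$. Otherwise, Lemma \ref{lem-MS} and the Cauchy--Schwarz inequality give
\[ \mu_\theta(G)=\z^{\T}A\z-\theta s(\z)^2\le\alpha s(\z)^2\le\alpha|W|. \]
By (\ref{eq-mu}), this forces $|W|=n$. So $G$ itself is $K_{k+1}$-free, and $G=T_{n,k}$ by Lemma \ref{lem-HJZ}, a contradiction.

Let $K\subseteq W$ be a clique of order $k+1$, and put $M_v=W\setminus N(v)$ for $v\in K$. A vertex that lies in exactly $i$ of the sets $M_v$ lies in $M_u\cup M_v$ for exactly $ki-\binom i2\le(k-1)i+1$ pairs $\{u,v\}\subseteq K$. Summing over $W$ with weights, and using $w(M_v)\le\beta$ and $(k+1)\beta\ge 1+\frac1k$, we obtain
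\[ \sum_{\{u,v\}\subseteq K}w(M_u\cup M_v)\le(k-1)(k+1)\beta+1\le k(k+1)\beta-\frac1k. \]
So some edge $uv$ of $K$ has $w(M_u\cup M_v)\le 2\beta-\frac{2}{k^2(k+1)}$. Put $U=W\cap N(u)\cap N(v)$ and $c=\frac1{2k^3}$. Since $1=k\beta-k^{-3}$ and $k\ge 3$,
\[ w(U)\ge(k-2)\beta-\frac1{k^3}+\frac{2}{k^2(k+1)}\ge(k-2)\beta+c
\qquad\text{and}\qquad w(W)=1\ge(k-1)\beta+c. \]
Thus Lemma \ref{lem-greedy} applies with $r=k$, $U_1=\cdots=U_{k-1}=U$ and $U_k=W$.

For large $n$, part (b) of that lemma gives pairwise completely joined sets $X_1,\ldots,X_{k-1}\subseteq U$ and $X_k\subseteq W$ of size $t=\Omega_k(\log n)$, with $t\ge 2$. Both $u$ and $v$ are adjacent to all of $U$. Replacing $X_k$ by a $t$-subset of $X_k\cup\{u,v\}$ that contains $u$ and $v$, we obtain $K_k^+[t]$. This proves (i).

By part (a), any set of at most $k-2$ vertices of $U$ has at least $acn=\frac{n}{4k^7}$ common neighbors in $U$. Hence $U$ spans at least $(acn)^{k-1}/(k-1)!$ copies of $K_{k-1}$, each forming a $K_{k+1}$ with $uv$. This proves (ii). Likewise, $U$ spans a $K_{k-2}$, which together with $u$ and $v$ forms a $K_k$ having at least $acn$ common neighbors. This proves (iii).
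\end{proof}

\noindent{\bf Remark.}
Lemma \ref{lem-HJZ} is needed only when $q(T_{n,k})\le q(G)\le(1-\frac1k)2n$. For larger $q(G)$, Lemma \ref{lem-compare} gives $\mu_\theta(G)>\alpha n\ge\alpha|W|$, and the claim follows from Lemma \ref{lem-MS} alone.

\section{Proof of Theorem \ref{thm-stab}}\label{sec-6}

We now use the term $n-s(\x)^2$ in Lemma \ref{lem-compare}, which has been discarded so far.

\begin{proof}[{\bf Proof of Theorem \ref{thm-stab}}]
Take $\sigma_1$ from Lemma \ref{lem-ES}, and put $\sigma=\min\{\frac{\sigma_1}{19},\frac1{20k}\}$ and $\theta=1-\frac1k+\sigma>\frac23$. Since $G$ is $F$-free, it contains no $K_{k+1}[t]$ with $t\ge|V(F)|$. So Lemma \ref{lem-mu} shows that $\mu_\theta(G)<\sigma n$ for large $n$. With $\x$ as in Lemma \ref{lem-compare}, we get
\[ \sigma n>\mu_\theta(G)\ge-2\sigma n+\frac16\big(n-s(\x)^2\big), \]
that is, $s(\x)^2>(1-18\sigma)n$. Let $\mathbf{1}$ be the all-ones vector. Since $Q(G)$ is positive semidefinite, its spectral decomposition gives
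\[ 4e(G)=\mathbf{1}^{\T}Q(G)\mathbf{1}\ge q(G)s(\x)^2\ge\Big(1-\frac1k-\sigma\Big)(1-18\sigma)2n^2\ge\Big(1-\frac1k-19\sigma\Big)2n^2. \]
Thus $e(G)\ge(1-\frac1k-\sigma_1)\frac{n^2}2$, and Lemma \ref{lem-ES} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec-7}

Table \ref{tab} compares the inputs of the two sets of proofs. The deletion theorems \cite[Theorems 3.3 and 3.4]{ZLF} are neither used nor reproved here. The applications in \cite{ZLF} to degree powers and to linear hypergraphs depend on them only through the theorems proved above.

\begin{table}[H]
\centering
\begin{tabular}{lll}
\toprule
 & Inputs in \cite{ZLF} & Cited inputs here\\
\midrule
Supersaturation & vertex deletion, \cite{AN,ES1983} & none\\
Blowups & vertex deletion, \cite{AN,BE1973} & none\\
$K_k^+[t]$, joints and books & vertex deletion, \cite{AN,BN2008,HJZ,N-inv} & \cite{HJZ,MS}\\
Stability & vertex deletion, \cite{AN,Erd1,Erd2,S1968,ZLS} & \cite{Erd1,Erd2,S1968}\\
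\bottomrule
\end{tabular}
\caption{The inputs of the two approaches.}
\label{tab}
\end{table}

The proofs also explain the restrictions on $k$, which are shown in \cite{ZLF} to be necessary. Lemma \ref{lem-compare} cannot be extended to any fixed $0\le\theta<\frac12$: the star $K_{1,n-1}$ has $\frac{q}{2}-\theta n=(\frac12-\theta)n$, while $\z^{\T}A\z\le\sqrt{n-1}$ for every unit vector $\z$. Theorems \ref{thm-super} and \ref{thm-blowup} use a value of $\theta$ just above $1-\frac1k$, so they need $k\ge 2$. Theorem \ref{thm-exact} uses a value just below $1-\frac1k$, and Theorem \ref{thm-stab} needs $\theta-\frac12$ to stay bounded away from zero as $\sigma\to 0$, so both need $k\ge 3$.

\end{document}
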